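\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\xo}{X^\omega}
\newcommand{\gr}{\Gamma}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\vspace{0.2cm}\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}

\title{\textbf{Schreier graphs of automaton groups\\ with bounded components}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An automaton group has bounded components if the strongly connected components of its complete
automaton have bounded size. Contracting groups, groups generated by polynomial automata and the
Hanoi Towers groups have this property. We prove that all orbital Schreier graphs of such a group
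have subexponential growth, at most $2^{n/\alpha_k(n)}$ for some level $\alpha_k$ of the inverse
Ackermann hierarchy, and that no single level works for all these groups. For polynomial automata
of degree $m$ we sharpen I.~Bondarenko's bound $\exp(O((\log n)^{m+1}))$ by giving an explicit
leading constant, which is attained in every degree. We also show that groups with bounded
components have subexponential word problem and no non-abelian free subgroups.\\

\noindent\textbf{Mathematics Subject Classification 2020}: 20F65, 20E08, 05C25, 20F69

\vspace{0.1cm}\noindent\textbf{Keywords}: automaton group, Schreier graph, intermediate growth,
inverse Ackermann hierarchy.
\end{abstract}

\section{Introduction}

Suppose that a group $G$ with a finite symmetric generating set $S$ acts on a set, and let $w$ be a
point of this set. Joining every point $u$ of the orbit of $w$ to the points $s(u)$, $s\in S$, one
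obtains the orbital Schreier graph $\gr_w$. Its growth function $\gamma_w(n)$ counts the vertices at
distance at most $n$ from $w$. We study these functions when $G$ is generated by a finite automaton
over an alphabet $X$ and $w$ belongs to the space $\xo$ of infinite sequences.

The growth can be exponential, as it is for the automaton of the lamplighter group (see \cite{GS}).
For contracting groups it is polynomial \cite{BG,Nek05}. Intermediate growth was found for the
$\omega$-periodic graphs \cite{BH,BCDN} and for the Hanoi Towers groups \cite{GS}. V.~Nekrashevych
\cite{Nek10} conjectured that the growth is subexponential for all polynomial automata in the sense
of S.~Sidki \cite{Sid00}. This was proved by I.~Bondarenko \cite[Theorem~1]{Bon12}: for an automaton
of degree $m$ one has $\log\gamma_w(n)=O((\log n)^{m+1})$. He obtained polylogarithmic bounds also
for automata that are polynomial outside a contracting subautomaton, and for the Hanoi Towers
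automata (see also \cite{Bon14}). We know of no more general result of this kind.

The paper \cite{Bon12} ends by isolating a feature common to these families. Consider the complete
automaton $\A(G)$, whose states are all the elements of $G$. The group is called \textit{weakly
contracting} if the simple cycles of $\A(G)$ have bounded length. Bondarenko asked whether this
forces subexponential growth of the graphs $\gr_w$, a subexponential word problem, and the absence
of free subgroups.

We say that $G$ has \textit{bounded components} if the strongly connected components of $\A(G)$ have
bounded size. In other words, we bound the number of states on every closed path, and not only on
the simple ones. All the weakly contracting families above have bounded components, and so does the
group generated by any automaton whose cycles are loops (Proposition~\ref{prop_classes}). Under this
hypothesis we answer the three questions affirmatively. We do not know whether every weakly
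contracting group satisfies it. Our main result uses the inverse Ackermann hierarchy
$\alpha_2=\lceil\log\rceil$, $\alpha_3=\log^*$, $\alpha_4,\ldots$ of slowly growing unbounded
functions.

\begin{theorem}\label{thm_main}
Let $G$ be a group generated by a finite automaton. If $G$ has bounded components, then all its
orbital Schreier graphs have subexponential growth. More precisely, there are $k$ and $n_0$ such
that
\[
\gamma_w(n)\leq 2^{n/\alpha_k(n)}\qquad\mbox{for all } w\in\xo \mbox{ and } n\geq n_0.
\]
\end{theorem}

This estimate is very far from the ones known for the earlier families, but it cannot be improved
for the class as a whole.

\begin{theorem}\label{thm_sharp}
For every $k\geq 2$ there is a finite automaton over $2k+5$ letters, all of whose cycles are loops,
such that $\gamma_w(n)\geq 2^{n/\alpha_k(n)}$ for all $w\in\xo$ and all sufficiently large $n$.
\end{theorem}

For instance, there is a weakly contracting group over eleven letters whose orbital Schreier graphs
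grow subexponentially and at least as fast as $2^{n/\log^* n}$.

For polynomial automata we refine the bound of \cite{Bon12} itself. Let $\ell$ be the least common
multiple of the lengths of the cycles of the automaton, and let $\delta$ be the largest number of
states on a directed path that meets no cycle.

\begin{theorem}\label{thm_poly}
For a polynomial automaton of degree $m\geq 0$ we have, uniformly in $w\in\xo$,
\[
\log_{|X|}\gamma_w(n)\leq \frac{\ell+\delta}{(m+1)!}\,(\log_2 n)^{m+1}+O\big((\log_2 n)^m\big).
\]
For every $m$ there is a polynomial automaton of degree $m$ for which the two sides are asymptotically
equal for all $w$.
\end{theorem}

Theorem~\ref{thm_main} and its consequence for the word problem are proved in
Section~\ref{sec_proof}, and the upper bound of Theorem~\ref{thm_poly} in Section~\ref{sec_poly}. In
Section~\ref{sec_free} we show that groups with bounded components have no non-abelian free
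subgroups. This extends the theorems of Sidki on polynomial automata over finite alphabets
\cite{Sid04} and of Nekrashevych on contracting groups \cite{Nek10}. The examples giving the lower
bounds are in Section~\ref{sec_examples}.

\section{Automaton groups and their components}

We fix the notation and collect some elementary facts. Background can be found in \cite{Nek05}.
Logarithms are binary unless a base is shown.

\head{Automaton groups.} Let $X$ be a finite alphabet, $|X|\geq 2$, and let $X^*$ be the set of
finite words over it. An \textit{automaton} is a directed graph in which every vertex (state) $s$
has, for each $x\in X$, exactly one outgoing arrow with a label of the form $x|y$. We write $y=s(x)$
and denote the end of the arrow by $s|_x$. We always require $x\mapsto s(x)$ to be a permutation of
$X$. The rule $s(xv)=s(x)s|_x(v)$ makes $s$ act on $X^*$ and on $\xo$.

Throughout, $G$ is the group generated by the states of a finite automaton $\A$, and states of $\A$
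are identified with the elements of $G$ they define. For $g\in G$ and $v\in X^*$ the
\textit{restriction} $g|_v\in G$ is given by $g(vw)=g(v)g|_v(w)$. The arrows $g\to g|_x$ labeled
$x|g(x)$ turn $G$ into the \textit{complete automaton} $\A(G)$. We use the generating set
$S=\A\cup\A^{-1}\cup\{e\}$, which is closed under restrictions. The group is \textit{contracting} if
there is a finite set (the nucleus) that contains all sufficiently deep restrictions of each element.

\head{Words in the generators.} For a word $\mathbf g=s_n\cdots s_1\in S^n$ we put
\[
\mathbf g|_v=s_n|_{v_n}\cdots s_1|_{v_1},\qquad\mbox{where } v_1=v \mbox{ and } v_{i+1}=s_i(v_i).
\]
No cancellations are made, so $S^n$ is itself a finite automaton. We will often use the following
consequence of invertibility: if a word $\mathbf g$ is given two different input letters, then each
of its factors receives two different letters. Since $e\in S$, the ball of radius $n$ around $w$ in
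$\gr_w$ is $\{\mathbf g(w):\mathbf g\in S^n\}$.

\head{Components.} A \textit{component} of an automaton is a maximal set of mutually reachable states.
A directed path never returns to a component it has left. A \textit{cycle} is a simple directed cycle,
and a state lying on a cycle is called \textit{circuit}.

\begin{lemma}\label{lem_words}
The group $G$ has bounded components if and only if there is $K$ such that for every $n$ all components
of $S^n$ have at most $K$ states.
\end{lemma}

\begin{proof}
Suppose that $K$ exists, and let $C$ be a component of $\A(G)$. Among the words representing elements
of $C$ choose a word $\mathbf h$ with the fewest restrictions. Each element of $C$ is represented by
some $\mathbf h|_v$. By minimality $\mathbf h|_v$ has the same restrictions as $\mathbf h$, so it
lies in the component of $\mathbf h$. Hence $|C|\leq K$.

Conversely, let the components of $\A(G)$ have at most $K_0$ states. As labeled graphs with a base
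point they fall into a finite number $N_0$ of isomorphism types. Take $\mathbf g=s_n\cdots s_1$, put
$g_i=s_i\cdots s_1\in G$, and let $C_i$ be the component of $g_i$. If $\mathbf g|_v$ is in the
component of $\mathbf g$, then $g_i|_v\in C_i$ for all $i$. The elements $g_i|_v$ determine the word
$\mathbf g|_v$, because its $i$-th factor is $g_i|_v(g_{i-1}|_v)^{-1}$. An isomorphism
$(C_i,g_i)\to(C_j,g_j)$ sends $g_i|_v$ to $g_j|_v$, so it suffices to know $g_i|_v$ for one index
$i$ of each type. Thus we can take $K=K_0^{N_0}$.
\end{proof}

\head{Polynomial automata and other classes.} Loops at the state $e$ are called trivial cycles. The
automaton $\A$ is \textit{polynomial} if its nontrivial cycles are pairwise disjoint; here parallel
arrows give different cycles. The \textit{degree} of a state is one less than the largest number of
nontrivial cycles met by a path starting from it. The degree of $\A$, or of a word, is the largest
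degree of its states.

\begin{proposition}\label{prop_classes}
The group $G$ has bounded components in each of the following cases:
\begin{enumerate}
\item[(a)] $G$ is contracting, or all cycles of $\A(G)$ are loops;
\item[(b)] the cycles of $\A$ become pairwise disjoint once parallel arrows are identified;
\item[(c)] $\A$ has a subautomaton $\B$ generating a contracting group, and the cycles outside $\B$
are pairwise disjoint.
\end{enumerate}
\end{proposition}

Case (b) covers polynomial automata and all automata whose cycles are loops, among them the Hanoi Towers
automata. Case (c) is the class treated in \cite[Section~4]{Bon12}.

\begin{proof}
(a) In a contracting group every component with more than one state lies in the nucleus. If all cycles
are loops, every component is a single state.

In the other two cases we use Lemma~\ref{lem_words}. It is enough to consider a circuit word
$\mathbf g$. Let $\ell$ be a common multiple of the lengths of the cycles of $\A$. Along a path inside
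the component of $\mathbf g$, each factor stays in its own component of $S$.

(b) The end of such a path depends only on its length modulo $\ell$.

(c) Let $S_0=\B\cup\B^{-1}\cup\{e\}$. By (a) and Lemma~\ref{lem_words}, components of words over $S_0$
have at most $K_1$ states for some $K_1$. Suppose that $\mathbf g$ has a factor outside $S_0$. Only
one letter keeps such a factor in its component, so the component of $\mathbf g$ is a single cycle.
As we run around it, the factors outside $S_0$, together with their inputs and outputs, repeat with
period $\ell$. Each maximal subword over $S_0$ therefore has an $\ell$-periodic input or output. Its
next state is determined by its current state and either of these two letters, so it repeats with
period $\ell\cdot K_1!$. Hence the cycle has length at most $\ell\cdot K_1!$.
\end{proof}

\head{The Ackermann hierarchy.} Put
\[
A_1(q)=2q,\qquad A_{k+1}(0)=1,\qquad A_{k+1}(q+1)=A_k(A_{k+1}(q)),
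\]
and $\alpha_k(n)=\min\{q\geq 1: A_k(q)\geq n\}$. For $q\geq1$ we have $A_k(q+1)\geq A_k(q)+2$ and
$A_{k+1}(q)\geq A_k(q)$. It is classical that every primitive recursive function is eventually smaller
than some $A_k$ (see \cite{Rose}). The definition gives
$\alpha_{k+1}(n)\leq 1+\alpha_{k+1}(\alpha_k(n))$, and for $k\geq 2$ the right side is at most
$1+\log^*\alpha_k(n)$. Hence
\begin{equation}\label{eq_alpha}
C^{\alpha_{k+1}(n)}=o(\alpha_k(n))\qquad\mbox{for every } k\geq 2 \mbox{ and every constant } C.
\end{equation}

\section{Proof of Theorem~\ref{thm_main}}\label{sec_proof}

In this section $G$ has bounded components, and $K$ is the constant of Lemma~\ref{lem_words}. Let
$D(n)$ be the largest number of times that a directed path in $S^n$ passes from one component to
another. We will see that $\log\gamma_w(n)=O(D(n)+1)$, so the task is to prove that $D$ is sublinear.

\begin{lemma}\label{lem_key}
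There are a constant $C$ and a primitive recursive function $F$ such that
$D(n)\leq Cn/q+F(q)$ for all integers $n,q\geq 1$.
\end{lemma}

The arguments of \cite{Bon12,Bon14} cut a word into simple blocks and show that the number of blocks is
halved after polylogarithmically many steps. Theorem~\ref{thm_sharp} rules this out in our setting. We
will instead show that all changes of components are accounted for by $O(n)$ marked points, and then
that a long sequence of changes needs many marked points per change.

Fix a directed path $\mathbf g(0),\mathbf g(1),\ldots$ in $S^n$. An \textit{interval} is a nonempty
set of consecutive positions in $[n]=\{1,\ldots,n\}$. For an interval $I$, the subwords
$\mathbf g_I(t)$ in the positions $I$ form a path in $S^{|I|}$. We say that $I$ \textit{jumps at time}
$t\geq1$, or that $(I,t)$ is a \textit{jump}, if $\mathbf g_I(t-1)$ and $\mathbf g_I(t)$ lie in
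different components. Let $\tau_t(I)$ be the first time $t'\geq t$ at which $I$ jumps, or $\infty$ if
there is none. Jumps have four properties.

\begin{enumerate}
\item[(J1)] If $I$ jumps at time $t$, then so does every interval containing $I$.
\item[(J2)] A single position jumps fewer than $|S|$ times.
\item[(J3)] If $I$ is a disjoint union of $r$ intervals, none of which jumps during some period of time,
then $I$ jumps fewer than $K^r$ times during this period.
\item[(J4)] There is $N=N(K,|X|)$ such that, for each $t$, the function $\tau_t$ takes at most $N$
values on any chain of nested intervals.
\end{enumerate}

Property (J1) holds because reachability passes to subwords, and (J2) is clear. In (J3), the word
$\mathbf g_I$ takes at most $K^r$ values from just before the period until its end. To prove (J4),
choose a position $i$ common to all intervals of the chain. For each interval $I$ of the chain, relabel
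every arrow of $S^{|I|}$ by the letter received by the factor in position $i$. By invertibility, the
arrows leaving one state get different labels. Now the paths $\mathbf g_I(t-1),\mathbf g_I(t),\ldots$
follow the same sequence of labels for all $I$. Hence $\tau_t(I)$ depends only on the isomorphism type
of the relabeled component of $\mathbf g_I(t-1)$, with this state as the base point. The number of such
types is bounded in terms of $K$ and $|X|$.

A set $P\subset[n]\times\mathbb N$ \textit{hits} a jump $(I,t)$ if it meets $I\times\{t\}$. Note that an
interval can jump although none of its positions does. This happens already in contracting groups, and it
is the reason why the next lemma needs a proof.

\begin{lemma}\label{lem_hit}
There is a constant $C$, depending only on the automaton, such that all jumps are hit by a set of at
most $Cn$ points.
\end{lemma}

\begin{proof}
The \textit{height} of a jump $(I,t)$ is the largest $h$ for which there are intervals
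$I=I_1\supset\dots\supset I_h$ with $\tau_t(I_1)<\dots<\tau_t(I_h)<\infty$. By (J4) it lies between $1$
and $N$. Let $P_0$ be the set of jumps of single positions, so $|P_0|\leq|S|n$. We construct sets
$P_0\subset P_1\subset\dots\subset P_N$ of size $O(n)$ such that $P_h$ hits all jumps of height at most
$h$. Suppose that $P=P_{h-1}$ is constructed.

Call a jump $(I,t)$ \textit{minimal} if no proper subinterval of $I$ jumps at time $t$. If $I'\subset I$
both jump at time $t$, then the height of $(I',t)$ does not exceed that of $(I,t)$. So it is enough to
hit the minimal jumps of height at most $h$.

Call an interval $I$ \textit{safe at time} $t$ if $P$ meets $I'\times[t,\tau_t(I')]$ for every interval
$I'\subset I$ with $\tau_t(I')<\infty$. We need three observations.
\begin{enumerate}
\item[(i)] Subintervals of safe intervals are safe, and single positions are always safe.
\item[(ii)] If $I$ is safe at time $t$ and $P$ misses $I\times\{t\}$, then $I$ does not jump at time $t$
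and is safe at time $t+1$.
\item[(iii)] If $(I,t)$ is a minimal jump of height at most $h$, then all proper subintervals of $I$ are
safe at time $t$.
\end{enumerate}
The first two follow from the definition, from $P\supset P_0$, and from (J1). For (iii), let
$I'\subsetneq I$ and $t'=\tau_t(I')<\infty$. Then $t'>t$, and by (J1) the functions $\tau_t$ and
$\tau_{t'}$ agree on subintervals of $I'$. A chain realizing the height of $(I',t')$ can thus be extended
by $I$ to a chain for $(I,t)$. So $(I',t')$ has height at most $h-1$ and is hit by $P$.

We now define partitions $\Pi_t$ of $[n]$ into intervals, called blocks, such that each block is safe at
time $t$ and the union of two adjacent blocks is not. To get $\Pi_1$, start with single positions and merge
two adjacent blocks with safe union for as long as possible. To get $\Pi_{t+1}$ from $\Pi_t$, first make
$\{i\}$ a separate block for every $(i,t)\in P$, splitting the block of $i$ into at most three parts. By
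(i) and (ii), all blocks are now safe at time $t+1$. Then merge as before. Over all times there are at most
$|P|$ splittings, and hence at most $n+2|P|$ mergers.

A \textit{window} is a sequence of two or three consecutive blocks. Whenever the union of a window of
$\Pi_t$ jumps at time $t$, add to $P$ the point $(i,t)$, where $i$ is the last position of the first block
of the window. Let $P_h$ be the resulting set. The partitions, and the notion of safety, still refer to the
original set $P$.

Let $(I,t)$ be a minimal jump of height at most $h$ that is not hit by $P$. By (ii), $I$ is not contained
in a block of $\Pi_t$. By (iii), it does not properly contain the union of two adjacent blocks, so it meets
at most three blocks. These blocks form a window, whose union jumps at time $t$ by (J1). The point added for
this window hits $(I,t)$.

It remains to count the added points. There are at most $2n$ windows at the start, and a splitting or a
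merger creates at most $9$. So windows are created at most $11n+27|P|$ times. Each position belongs to at
most $5$ windows of $\Pi_t$. Therefore there are at most $5|P|$ pairs (a time $t$, a window of $\Pi_t$) for
which $P$ meets the window at time $t$. Removing these times from the lifetimes of the windows leaves at most
$11n+32|P|$ periods. During each of them no block of the window jumps, by (ii), and so its union jumps fewer
than $K^3$ times, by (J3). Thus
\[
|P_h|\leq 6|P|+K^3(11n+32|P|)=O(n).\qedhere
\]
\end{proof}

The next proof bounds the length of a lexicographic descent with controlled branching. That such bounds are
primitive recursive is a known principle (see \cite{FFSS}); we give the argument in full.

\begin{proof}[Proof of Lemma~\ref{lem_key}]
Let $P$ be the set from Lemma~\ref{lem_hit}. Let $t_1<\dots<t_D$ be the times at which $[n]$ jumps, and let
$p_j$ be the number of points of $P$ with time $t_j$. Call a segment $j_0+1,\ldots,j_0+R$ of indices
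\textit{light} if $p_{j_0+i}\leq qi$ for $i=1,\ldots,R$. We will find a primitive recursive function $F$,
depending only on the automaton, such that light segments have length less than $F(q)$.

This implies the lemma. Indeed, remove from $1,\ldots,D$ the shortest initial segment that is not light, and
repeat for as long as possible. If a removed segment has length $i$ and last index $j$, then $qi<p_j$. So at
most $|P|/q$ indices are removed, and the remaining segment is light.

Fix a light segment, and refer to the time $t_{j_0+i}$ as step $i$. We maintain a partition of $[n]$ into
intervals, called members, each having a depth. Initially $[n]$ is the only member, and its depth is $0$. If a
member $I$ jumps at a step with time $t$, we replace it by the singletons $\{a\}\subset I$ with $(a,t)\in P$
and by the maximal intervals in the rest of $I$. The new members have depth one more than $I$. In particular, a
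singleton that jumps is replaced by itself with a larger depth. By (J1), members do not jump between steps.

We claim that all depths are at most $H=N+|S|$. Put $t_*=t_{j_0+1}$. A member $I$ with at least two positions
can only be replaced at the time $\tau_{t_*}(I)$. This is clear for $[n]$. For any other such $I$ it follows by
induction: its parent does not jump from $t_*$ until the time when $I$ is created, and at that time $I$ misses
$P$ and so does not jump either. The ancestors of a member are nested and were replaced at different times. By
(J4), at most $N$ of them have two or more positions, and by (J2), fewer than $|S|$ of them are singletons. This
proves the claim.

After a step $i\geq q$ there are at most $1+2q(1+\dots+i)\leq 3i^3$ members. Define primitive recursive
functions by
\[
f_0(i)=i+K^{3i^3},\qquad f_{h+1}(i)=\underbrace{f_h\circ\dots\circ f_h}_{3i^3+1}\,(i).
\]
We prove by induction on $h$ that if $i\geq q$ and $f_h(i)\leq R$, then some member of depth at most $H-h$ is
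replaced at one of the steps $i+1,\ldots,f_h(i)$. For $h=0$ this is (J3). Assume it for $h$, and suppose that no
member of depth less than $H-h$ is replaced at the steps $i+1,\ldots,f_{h+1}(i)$. Then no member of depth $H-h$ is
created at these steps, while by the induction hypothesis at least $3i^3+1$ members of this depth are replaced.
This is impossible, since there were at most $3i^3$ members after step $i$.

No member has negative depth, so the case $h=H+1$ gives $R<f_{H+1}(q)$. We take $F=f_{H+1}$.
\end{proof}

Choose $k\geq3$ such that $qF(q)\leq A_{k-1}(q)$ for all large $q$, and apply Lemma~\ref{lem_key} with
$q=\alpha_{k-1}(n)-1$. Then $A_{k-1}(q)<n$, so $F(q)<n/q$ for large $n$. Together with \eqref{eq_alpha} this gives
\begin{equation}\label{eq_D}
D(n)=O\big(n/\alpha_{k-1}(n)\big)=o\big(n/\alpha_k(n)\big).
\end{equation}

\begin{corollary}
If $G$ has bounded components, then its word problem is solvable in time $O(2^{n/\alpha_k(n)})$ for some $k$.
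\end{corollary}

\begin{proof}
A word $\mathbf g\in S^n$ represents the identity exactly when all its restrictions fix every letter. At most
$K|X|$ arrows leave a component, so $\mathbf g$ has at most $K(K|X|)^{D(n)+1}$ restrictions. They can be listed and
tested in time polynomial in $n$ and in their number. Now apply \eqref{eq_D}.
\end{proof}

Much faster algorithms are known for contracting groups and for polynomial automata, see \cite{Bon24}.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Fix $w\in\xo$. For $\mathbf g\in S^n$ consider the path from $\mathbf g$ with input $w$. For each component that
it visits, record the isomorphism type of this component as a graph with labels $x|y$ and with the state of entry
as the base point. Record also the output letter of each arrow by which the path leaves a component. There are
finitely many types and at most $D(n)+1$ components on the path, so there are at most $C_1^{D(n)+1}$ records, where
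$C_1$ depends only on $K$ and $|X|$.

The record and $w$ determine $\mathbf g(w)$. Indeed, following $w$ in the first recorded graph we read off the output
until we meet a letter for which this graph has no arrow. The image of that letter is recorded, and we continue in the
next graph. Hence $\gamma_w(n)\leq C_1^{D(n)+1}$, and the theorem follows from \eqref{eq_D}.
\end{proof}

\begin{corollary}
All orbital Schreier graphs of a group with bounded components are amenable.
\end{corollary}

\section{A refinement for polynomial automata}\label{sec_poly}

We use the idea of merging blocks from \cite[Lemma~1]{Bon12}. The factor $1/(m+1)!$ comes from merging along a dyadic
subdivision, so that the cost of a merger depends on the length of the two blocks and not on the length of the whole
word.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm_poly}]
Let $\mathbf g$ be a circuit word of degree $r\geq0$, and let $x$ be a letter that keeps it in its component. Then $x$
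keeps every factor on its cycle. On any other input letter every nontrivial factor leaves its cycle, by invertibility.
This proves the following.
\begin{enumerate}
\item[$(*)$] The component of a circuit word of degree $r\geq 0$ is a single cycle of length dividing $\ell$, and every
arrow leaving it ends at a word of degree less than $r$.
\end{enumerate}

Say that a path $\mathbf g(0),\mathbf g(1),\ldots$ \textit{rests} at a time $t\geq\ell$ if
$\mathbf g(t-\ell)=\mathbf g(t)$. Consider all paths starting at words of length $2^j$ and degree at most $r$. Let
$E_r(j)$ be the least number such that each of them rests at some time $t\leq E_r(j)$. For $r\geq0$, call a word on
such a path \textit{settled} if it is circuit or has degree less than $r$. By $(*)$, a settled word stays settled. Let
$B_r(j)$ be the least time at which all these paths are settled. The estimates below show in particular that these
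numbers are finite.

Every state reaches a cycle within $\delta$ steps. Hence $B_r(0)\leq\delta$ and $E_{-1}(j)\leq\delta+\ell$. By $(*)$,
after $\ell$ steps a circuit word of degree $r$ either rests or has smaller degree. So
\begin{equation}\label{eq_E}
E_r(j)\leq B_r(j)+\ell+E_{r-1}(j).
\end{equation}

Now take a word of length $2^{j+1}$ and degree at most $r$. After $B_r(j)$ steps both its halves are settled. If both
have degree $r$, then after $\ell$ more steps either both rest, and the whole word is circuit, or one of them has degree
less than $r$. If both have degree less than $r$, the word is settled. There remains the case when one half is circuit
of degree $r$ and the other has smaller degree. The latter half rests after $t$ further steps, for some
$\ell\leq t\leq E_{r-1}(j)$. At that moment the former half either rests too or has degree less than $r$, and in both
cases the whole word is settled. For $r=0$ it suffices to wait $\delta$ steps here, after which the half of degree $-1$
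equals $e\cdots e$. Therefore
\begin{equation}\label{eq_B}
B_0(j+1)\leq B_0(j)+\ell+\delta,\qquad B_r(j+1)\leq B_r(j)+\ell+E_{r-1}(j).
\end{equation}
Summing over $j$ and using induction on $r$, we obtain from \eqref{eq_E} and \eqref{eq_B} that
\[
B_r(j),\ E_r(j)\ \leq\ \frac{\ell+\delta}{(r+1)!}\,j^{r+1}+O(j^r).
\]

Let $\beta_r(j)$ be the largest number of images of one sequence under the words of length $2^j$ and degree at most $r$.
Then $\beta_{-1}(j)\leq|X|^\delta$. By $(*)$, the image of a given sequence under a circuit word of degree $r$ is
determined by three pieces of data. The first is the list of labels of the first $\ell$ arrows along the cycle, which
tells whether and when the path leaves the cycle. The others are the output letter at the exit, and the image of the
remaining tail under a word of smaller degree. Hence
\[
\beta_r(j)\leq |X|^{B_r(j)}\big(1+|X|^{2\ell+1}\big)\beta_{r-1}(j).
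\]
It remains to iterate this inequality and to note that $\gamma_w(n)\leq\beta_m(\lceil\log n\rceil)$.
\end{proof}

\section{Free subgroups}\label{sec_free}

\begin{theorem}\label{thm_free}
A group generated by a finite automaton and having bounded components contains no non-abelian free subgroup.
\end{theorem}

We represent free subgroups by labeled graphs and minimize the size of a graph relative to its rank, in the spirit of
the rank gradient \cite{Lac}. A \textit{diagram} is a finite graph $\Theta$ with all degrees at most $4$, whose oriented
edges are labeled by elements of $S$ so that opposite edges have inverse labels. A path with successive labels
$s_1,\ldots,s_r$ has the label $s_r\cdots s_1$. Let $b(\Theta)$ be the number of edges minus the number of vertices. A
diagram is \textit{free} if it is connected, $b(\Theta)>0$, and the labeling defines an injective homomorphism
$\pi_1(\Theta)\to G$. If $G$ has a free subgroup of rank two, then a subdivided figure eight gives a free diagram.

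For a vertex $p$ and $r\geq1$, let $T_r(p)$ be the tuple of labels of all paths of length at most $r$ starting at $p$.
Restrictions of tuples are taken coordinatewise. The restrictions of a tuple $(\mathbf g_1,\ldots,\mathbf g_m)$ correspond
bijectively to those of the word $\mathbf g_m^{-1}\mathbf g_m\cdots\mathbf g_1^{-1}\mathbf g_1$, so components of tuples
also have at most $K$ states. Put
\[
U_r(p)=\{u\in X^*: |u|\leq 2K,\ T_r(p)|_u=T_r(p)\},\qquad U_\infty(p)=\bigcap_{r\geq1} U_r(p).
\]
These sets decrease with $r$. For an edge from $p$ to $p'$ labeled by $s$ we have
\begin{equation}\label{eq_U}
s|_u=s\quad\mbox{and}\quad s(u)\in U_r(p')\qquad\mbox{for all } u\in U_{r+1}(p).
\end{equation}
Hence $s$ maps $U_\infty(p)$ bijectively onto $U_\infty(p')$. In a connected diagram these sets have a common size, which
we denote by $\kappa(\Theta)$.

The following lemma adapts a step from the proofs in \cite{Sid04,Nek10}.

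\begin{lemma}\label{lem_cover}
For every free diagram $\Theta$ there is a free diagram $\Theta'$ that covers $\Theta$ as an unlabeled graph and has the
following property. Its vertices over $p$ are pairs $(p,v)$, where $|v|\leq K$, the word $v$ is not a prefix of a word in
$U_\infty(p)$, and $T_r(p,v)=T_r(p)|_v$ for all $r$.
\end{lemma}

\begin{proof}
Fix a vertex $p$, and identify $F=\pi_1(\Theta,p)$ with its image in $G$. Let $F_0$ be the pointwise stabilizer of $X^K$
in $F$. Choose $r$ so that $T=T_r(p)$ includes the labels of closed paths generating $F_0$. Let $C$ be the component of
$T$, and let $E=\{v: |v|\leq K,\ T|_v\notin C\}$.

Suppose that $g\in F_0$ and $g|_v=e$ for all $v\in E$. Consider the set consisting of $e$ and of all $g|_v$ with $|v|<K$
and $T|_v\in C$. Its elements fix every letter. It is also closed under restrictions. Indeed, for such a word $v$ and a
letter $x$, either $vx\in E$, or $T|_{vx}=T|_{v'}\in C$ for some $v'$ with $|v'|<K$. In the second case the homomorphisms
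$h\mapsto h|_{vx}$ and $h\mapsto h|_{v'}$ agree on generators of $F_0$, so $g|_{vx}=g|_{v'}$. It follows that $g=e$.

Finitely many nontrivial normal subgroups of a free group have nontrivial intersection (see \cite[Lemma~3.2]{Nek10}). So
for some $v\in E$ the homomorphism $g\mapsto g|_v$ is injective on $F_0$. It is then injective on the stabilizer of $v$ in
$F$, because $F_0$ has finite index and $F$ is torsion-free.

Lift every edge $p_1\to p_2$ with label $s$ to the edges $(p_1,u)\to(p_2,s(u))$ with labels $s|_u$, where $|u|=|v|$. Let
$\Theta'$ be the connected component of $(p,v)$. Its fundamental group is the stabilizer of $v$, mapped to $G$ by
$g\mapsto g|_v$, so $\Theta'$ is free. Since $T|_v\notin C$, the word $v$ is not a prefix of a word in $U_\infty(p)$. This
property passes along the edges of $\Theta'$, because the bijections between the sets $U_\infty$ respect prefixes.
\end{proof}

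\begin{proof}[Proof of Theorem~\ref{thm_free}]
Suppose that free diagrams exist. Let $\sigma(T)$ be the number of different restrictions of a tuple $T$, and let $M_r$ be
the maximum of $\sigma(T_r(p))$ over all vertices of all diagrams. Put
\[
\Phi(\Theta)=\sum_{p}\Big(1+\sum_{r\geq1}\frac{\sigma(T_r(p))}{2^rM_r}\Big),
\]
where $p$ runs over the vertices of $\Theta$. Let $\rho$ be the infimum of $\Phi/b$ over all free diagrams. The number
$\kappa$ takes finitely many values. So we can choose a sequence of free diagrams $\Theta_i$ with
$\Phi(\Theta_i)/b(\Theta_i)\to\rho$ on which $\kappa$ is constant, and for which this constant $\kappa_0$ is as large as
possible. Write $b_i=b(\Theta_i)$. The diagram $\Theta_i$ has $O(b_i)$ vertices.

Let $\Theta_i'$ be given by Lemma~\ref{lem_cover}, and let $(p,v)$ be one of its vertices. We always have
$\sigma(T_r(p)|_v)\leq\sigma(T_r(p))$. If equality holds, then $T_r(p)|_{vz}=T_r(p)$ for some $z$ with $|z|<K$, and so
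$vz\in U_r(p)\setminus U_\infty(p)$. Dividing the inequality $\rho\, b(\Theta'_i)\leq\Phi(\Theta_i')$ by the degree of the
cover, we get for every $r$
\[
\rho\, b_i\leq\Phi(\Theta_i)-\frac{1}{2^rM_r}\,\big|\{p: U_r(p)=U_\infty(p)\}\big|.
\]
Since $\Phi(\Theta_i)-\rho b_i=o(b_i)$, we can choose $R_i\to\infty$ so slowly that only $o(b_i)$ vertices satisfy
$U_{R_i}(p)=U_\infty(p)$. Each sequence $U_1(p)\supset U_2(p)\supset\dots$ has a bounded number of strict inclusions. Hence
for some $1\leq r_i\leq R_i$ only $O(b_i/R_i)=o(b_i)$ vertices satisfy $U_{r_i}(p)\neq U_{r_i+1}(p)$.

Delete the vertices of these two kinds, and let $\Lambda_i$ be the remaining diagram. Then $b(\Lambda_i)=b_i+o(b_i)$. Also
$\Phi(\Lambda_i)\leq\Phi(\Theta_i)$, because $\sigma$ does not increase when coordinates are dropped. Both $\Phi$ and $b$
are additive over connected components. So for large $i$ some connected component $\Lambda_i'$ of $\Lambda_i$ has $b>0$ and
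$\Phi/b\leq\rho+o(1)$. It is free, being a connected subgraph of a free diagram.

At every vertex $p$ of $\Lambda_i'$ the sets computed in $\Theta_i$ satisfy
$U_{r_i}(p)=U_{r_i+1}(p)$ and $|U_{r_i}(p)|>\kappa_0$. Thus \eqref{eq_U} can be applied repeatedly along any path from $p$
inside $\Lambda_i'$, and shows that the label of this path is unchanged by restriction to any $u\in U_{r_i}(p)$. So
$\kappa(\Lambda_i')>\kappa_0$. A subsequence of the diagrams $\Lambda_i'$ contradicts the choice of $\kappa_0$.
\end{proof}

\section{Examples}\label{sec_examples}

Both lower bounds come from estimates of diameters. A \textit{move} replaces a finite word $u$ by $s(u)$, where $s\in S$ and
$s|_u=e$. Moves are reversible. Let $\dist(u,v)$ be the least number of moves leading from $u$ to $v$. A move does not affect
anything appended to the word, so
\begin{equation}\label{eq_append}
\dist(uz,vz)\leq\dist(u,v).
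\end{equation}
For the same reason, if $X^n$ has diameter at most $R$ in this metric, then $\gamma_w(R)\geq|X|^n$ for every $w\in\xo$.

\head{Prefix automata.} Let $|X|=d\geq3$. The automaton $\mathsf P_d$ consists of $e$ and of the states $a_{\pi,y}$, where
$\pi$ is a permutation of $X$ and $y\in X$, defined by
\[
a_{\pi,y}(yw)=\pi(y)w,\qquad a_{\pi,y}(xw)=\pi(x)a_{\pi,y}(w)\quad\mbox{for } x\neq y.
\]
Thus $a_{\pi,y}$ applies $\pi$ to all letters up to and including the first occurrence of $y$. Its inverse is
$a_{\pi^{-1},\pi(y)}$. All cycles of $\mathsf P_d$ are loops, so Theorem~\ref{thm_main} applies. We will show that
$\mathsf P_{2k+5}$ satisfies Theorem~\ref{thm_sharp}. The construction borrows the idea of undoing intermediate work from
reversible computation \cite{Ben}, and its recursion is modeled on those that produce inverse Ackermann bounds for range
queries \cite{AS}.

Call a nonempty word \textit{good} if its last letter occurs in it only once and some letter of $X$ does not occur in it. Write
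$\pi(u)$ for the result of applying $\pi$ to every letter of $u$. If $u$ is good, then
\begin{equation}\label{eq_shift}
\dist(u,\pi(u))\leq1\qquad\mbox{and}\qquad\dist(uv,uv')\leq3\dist(v,v').
\end{equation}
For the first inequality use $a_{\pi,y}$, where $y$ is the last letter of $u$. For the second, let $v\to v'$ be a move made by
$a_{\theta,y}$, and choose $\pi$ so that $y$ does not occur in $\pi(u)$. Then
$uv\to\pi(u)v\to\theta\pi(u)v'\to uv'$ is a sequence of three moves. Note that $v$ may use the whole alphabet.

A \textit{sweep} of length $r$ is a sequence of good words $u_1,\ldots,u_r$ with $|u_i|=i$. Let $u_0$ be the empty word. The
\textit{cost} of the $i$-th step is $\max_{x\in X}\dist(u_{i-1}x,u_i)$. The sweep has \textit{rate} $q\geq1$ if for every
$i\leq r$ the first $i$ steps cost at most $qi$ in total. In this case, by \eqref{eq_append}, every word of length $i\leq r$ is
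within distance $qi$ of $u_i$.

The words $u_i=0^{i-1}1$, where $0$ and $1$ are two letters, give sweeps of every length with some finite rate. To see this we
check by induction that all distances in $X^i$ are finite. For $i=1$ this is \eqref{eq_shift}. If it holds for $i$, then any
word $ux\in X^{i+1}$ can be moved to $u_ix$ by \eqref{eq_append}, and then to $u_i0$ by \eqref{eq_shift}.

\begin{lemma}\label{lem_sweep}
Suppose that $\mathsf P_{d+2}$ has a sweep of length $T$ and rate $q$, and that $\mathsf P_d$ has a sweep of length $r$ and
rate $T$. Then $\mathsf P_{d+2}$ has a sweep of length $rT$ and rate $9q$.
\end{lemma}

\begin{proof}
Let $X=Y\cup\{b,c\}$ with $|Y|=d$. Denote the sweep over $X$ by $v_1,\ldots,v_T$ and its costs by $\lambda_j$. Denote the sweep
over $Y$ by $p_1,\ldots,p_r$ and its costs by $\mu_i$. For a word $p=y_1\ldots y_i$ over $Y$ put
\[
\hat p=b^{T-1}y_1\,b^{T-1}y_2\ldots b^{T-1}y_i.
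\]
The map $p\mapsto\hat p$ takes moves to moves, since a permutation of $Y$ extends to a permutation of $X$ fixing $b$ and $c$. For
$i\geq1$ the word $\hat p_i$ is good and omits at least two letters of $X$. So there is a permutation $\pi_{i,j}$ such that
$\pi_{i,j}(\hat p_i)$ omits both the last letter of $v_j$ and some letter omitted by $v_j$. With $\hat p_0$ empty, the words
\[
u_{iT+j}=\pi_{i,j}(\hat p_i)\,v_j,\qquad 0\leq i<r,\quad 1\leq j\leq T,
\]
are good, and they form a sweep of length $rT$.

If $j\geq2$ or $i=0$, then step $iT+j$ costs at most $1+3\lambda_j$ by \eqref{eq_append} and \eqref{eq_shift}. For step $iT+1$
with $i\geq1$, fix $y\in Y$ and pass through the words
\[
u_{iT}\,x,\quad \hat p_{i-1}v_T\,x,\quad \hat p_{i-1}b^{T-1}y\,x,\quad \hat p_i\,x,\quad
\pi_{i,1}(\hat p_i)\,x,\quad \pi_{i,1}(\hat p_i)\,v_1 .
\]
The five distances are at most $1$, $3qT$, $\mu_i$, $1$ and $3\lambda_1$. So this step costs at most $1+3qT+\mu_i$ in addition
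to $1+3\lambda_1$. Since $\mu_1+\dots+\mu_i\leq iT$, the first $n=iT+j$ steps cost at most
\[
n+3qn+i(1+3qT)+iT\leq(3+6q)n\leq 9qn.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sharp}]
For $j\geq 0$ let $\psi_d(j)$ be the largest integer $m\geq0$ such that $\mathsf P_d$ has a sweep of length $9^m$ and rate $9^j$.
It is finite, because arbitrarily long sweeps of a fixed rate would give exponential growth, contrary to
Theorem~\ref{thm_main}. The function $\psi_d$ is nondecreasing and unbounded. Lemma~\ref{lem_sweep} with
$T=9^{\psi_{d+2}(j)}$ gives
\begin{equation}\label{eq_psi}
\psi_{d+2}(j+1)\geq\psi_{d+2}(j)+\psi_d(\psi_{d+2}(j)).
\end{equation}

We claim that for every $k\geq1$ there is $c$ such that $\psi_{2k+3}(j+c)\geq A_k(j)$ for all $j\geq1$. For $k=1$ this holds
because the increments of $\psi_5$ tend to infinity by \eqref{eq_psi}. Assume the claim for $k$, and put $d=2k+3$. Then
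\[
\psi_d(j+2c)\geq A_k(j+c)\geq A_k(j)+2c\qquad\mbox{for all } j\geq1.
\]
Choose $c'$ with $\psi_{d+2}(c')\geq1+2c$. Using \eqref{eq_psi} and induction on $j\geq0$, we get
$\psi_{d+2}(j+c')\geq A_{k+1}(j)+2c$. This proves the claim.

Now let $k\geq2$ and $d=2k+5$. By the claim for $k+1$, there is a constant $c$ such that for every $n$ the automaton $\mathsf P_d$
has a sweep of length at least $n$ and rate $9^{\alpha_{k+1}(n)+c}$. By \eqref{eq_alpha}, for large $n$ the diameter of $X^n$ is
at most
\[
2n\cdot 9^{\alpha_{k+1}(n)+c}\leq n\,\alpha_k(n).
\]
For $m=\lfloor n/\alpha_k(n)\rfloor$ we have $m\alpha_k(m)\leq n$. Hence $\gamma_w(n)\geq d^m\geq2^{n/\alpha_k(n)}$ for all $w$ and
all large $n$.
\end{proof}

\head{Omega-periodic graphs.} We complete the proof of Theorem~\ref{thm_poly} with the automaton denoted by $\A_{0^m}$ in
\cite[Section~5]{Bon12}. The computation is the one in \cite{BH,Bon12}, with attention paid to the leading constant. The alphabet is
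$\{0,1\}$, and the states are $e,a_0,\ldots,a_m$, where
\[
a_0(0w)=1w,\quad a_0(1w)=0a_0(w),\qquad a_i(0w)=0a_i(w),\quad a_i(1w)=1a_{i-1}(w)\quad(i\geq1).
\]
This automaton is polynomial of degree $m$, with $\ell=1$ and $\delta=0$.

Let $d_m(n)$ be the diameter of $X^n$ with respect to moves. Then $d_0(n)=2^n-1$ and $d_m(1)=1$. Behind the prefix $0^{n-1}1$ the
state $a_i$ acts as $a_{i-1}$. Moving the first $n$ letters to this prefix, changing the remaining letters, and then moving the
first $n$ letters to their target, we get
\[
d_m(n+n')\leq2d_m(n)+d_{m-1}(n').
\]
The numbers $y_m(t)=\binom{t+m}{m+1}$ satisfy $y_0(t)=t$, $y_m(1)=1$ and $y_m(t)=y_m(t-1)+y_{m-1}(t)$. Since
$(t-1)^m+t^{m-1}\leq t^m$, induction on $m$ and $t$ gives $d_m(y_m(t))\leq t^m2^t$. For
$t=\lfloor\log n-m\log\log n\rfloor$ we have $t^m2^t\leq n$, and so $\log\gamma_w(n)\geq y_m(t)$. Together with
Section~\ref{sec_poly} this yields
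\[
\lim_{n\to\infty}\frac{\log\gamma_w(n)}{(\log n)^{m+1}}=\frac{1}{(m+1)!}\qquad\mbox{for every } w\in\xo .
\]
For $m=1$ this agrees with the growth $n^{\log_4 n}$ of the graph studied in \cite{BH}.

\head{Weakly contracting groups.} A strongly connected graph can be large and have only short simple cycles; a path with arrows in
both directions is an example. We do not know whether arbitrarily large graphs of this kind can occur as components of $\A(G)$ for a
weakly contracting group $G$. If they cannot, the results above answer the three questions of \cite{Bon12} in full. If they can, the
questions remain open for exactly those groups. In either case, Theorem~\ref{thm_sharp} shows that no bound of the form
$2^{n/\alpha_k(n)}$ with a fixed $k$, and in particular no quasi-polynomial bound, holds for all weakly contracting groups.

\end{document}
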